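\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\theoremstyle{definition}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}


\begin{document}

\title{Rational canonical form and integrality of PI comodule algebras over invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a finite dimensional Hopf algebra $K$ coact on an algebra $A$ which is finite over a central subalgebra $Z$, and let $Q$ be the total quotient ring of $Z$. Suppose that $Q\otimes_Z A$ is semisimple with center $Q$. A theorem of Etingof says that $A$ is integral over $Z\cap A^K$ if $A$ is projective over $Z$, and also if $A$ is torsion-free and $Z$ is integrally closed. We give a short proof of this theorem, valid over any field. The polynomials in the rational canonical form of a suitable operator on $Q\otimes_Z A\otimes K$ are shown to be $K$-invariant one after another, by Krull--Schmidt cancellation, and their product gives the equation of integral dependence.
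\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give an elementary proof of Etingof's integrality theorem for Hopf coactions on PI algebras (\cite{Et}, Theorems 3.1 and 5.1), which is restated below as Theorem \ref{main}. Its commutative prototype is due to Skryabin (\cite{S1}, Theorem 2.5 and Proposition 2.7). In both papers, as in the classical case of finite group schemes, an element of a $K$-comodule algebra $A$ defines an operator on $A\otimes K$, and the difficulty is to prove that the characteristic polynomial of this operator is $K$-invariant.

Etingof does this by analyzing $A\otimes K$, after localization, as a bimodule. If the center is an integrally closed domain, he needs only the minimal polynomial, and the argument is fairly short. The projective case requires splitting fields, Galois theory and the Frobenius--Perron theorem. The case of a reduced center requires the classification of Galois bimodules over semisimple algebras, which in positive characteristic depends on Jacobson's theory of purely inseparable extensions.

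Another approach was found independently by Eryashkin \cite{Er}; the results of both authors are surveyed by Skryabin in \cite{S3}. Eryashkin proves integrality for algebras projective of constant rank over the center, under hypotheses which allow some algebras that are not semiprime. His work uses equivariant Martindale quotient rings and the structure theory of artinian module algebras, which rests on Skryabin's freeness theorem for equivariant modules \cite{S2} (see \cite{S3}, Section 2).

We use neither of these theories. Our argument is as follows. Let $d=\dim K$, and let $B$ be the semisimple algebra obtained from $A$ by central localization. The operator in question makes $B\otimes K$ into a $B[t]$-module $M$ with $M\otimes K\cong M^d$. By the rational canonical form, a multiple of $M$ is a direct sum of modules $B[t]/(f_j)$, where the $f_j$ are central and $f_{j+1}$ divides $f_j$. Since $f_1$ kills $M$, it kills $M\otimes K$, and this forces $f_1$ to be invariant. But then $B[t]/(f_1)$ satisfies the same equation as $M$, so it can be cancelled, and we proceed to $f_2$. Thus all the $f_j$ are invariant, and so is their product, the characteristic polynomial.

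This argument does not depend on the characteristic, involves no extension of scalars, and treats domains and reduced algebras together. The two alternative hypotheses of the theorem are distinguished only at the end, to check that the coefficients have no denominators. We do not reprove the classification of Galois bimodules or the divisibility results of \cite{Et}.

Several ingredients are borrowed. Lemma \ref{bal} is standard, and is a one-sided form of the Galois property in \cite{Et}, Subsection 2.3. The invariance of $f_1$ corresponds to Etingof's result on minimal polynomials (\cite{Et}, Subsection 2.5), and our normalization of the characteristic polynomial is his (\cite{Et}, Subsection 4.2). The idea of applying the Krull--Schmidt theorem to an isomorphism such as $M\otimes K\cong M^d$ goes back to Nichols and Zoeller \cite{NZ}, and also appears in \cite{Et}, Subsection 2.10. Lemma \ref{loc} is a special case of \cite{SV}, Theorem 2.2, and we include the proof given in \cite{S3}, Theorem 2.14. Our contribution is the induction along the rational canonical form in Proposition \ref{key}, together with Lemma \ref{gen}, which makes it work when the center is not a field.

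Section 2 contains the proof of the invariance of characteristic polynomials. In Section 3 we state the integrality theorem and deduce it.

\section{Balanced modules}

\subsection{Modules over comodule algebras}

Fix a field $k$ and a Hopf algebra $K$ over $k$ of finite dimension $d$, with structure maps $\Delta,\varepsilon,S$. Algebras are unital, modules are left modules, and $\otimes$ means $\otimes_k$.

Let $R$ be a right $K$-comodule algebra with coaction $\rho:R\to R\otimes K$. An element $r\in R$ is {\it invariant} if $\rho(r)=r\otimes 1$; such elements form a subalgebra $R^K$. The linear map
$$
\theta=\theta_R:R\otimes K\to R\otimes K,\qquad \theta(r\otimes y)=\rho(r)(1\otimes y),
$$
is bijective: by coassociativity and the antipode axiom, its inverse is given by $r\otimes y\mapsto (1\otimes S)(\rho(r))\cdot(1\otimes y)$. Also,
\begin{equation}\label{theta}
\theta((r\otimes 1)x)=\rho(r)\theta(x),\qquad r\in R,\ x\in R\otimes K.
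\end{equation}

For an $R$-module $V$, let $T(V)$ be the space $V\otimes K$, on which $r\in R$ acts by $\rho(r)$. The functor $T$ commutes with direct sums.

\begin{definition}
An $R$-module $V$ is {\it balanced} if $T(V)\cong V^d$.
\end{definition}

\begin{lemma}\label{bal}
(i) If $I\subset R$ is a two-sided ideal with $\rho(I)\subset I\otimes K$, then $R/I$ is balanced.

(ii) For any $R$-module $V$, the module $T(V)$ is balanced.
\end{lemma}

\begin{proof}
(i) The quotient $R/I$ is a comodule algebra, and by (\ref{theta}), $\theta_{R/I}$ is an isomorphism $(R/I)^d\to T(R/I)$.

(ii) An element $r$ acts on $T(T(V))=V\otimes K\otimes K$ by $(\rho\otimes 1)(\rho(r))=(1\otimes\Delta)(\rho(r))$. By (\ref{theta}) for the comodule algebra $(K,\Delta)$, the bijection $1\otimes\theta_K$ intertwines the action by $\rho(r)\otimes 1$ with this one. The action by $\rho(r)\otimes 1$ defines the module $T(V)^d$.
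\end{proof}

\subsection{A criterion for invariance}

In the rest of this section, $B$ is a $K$-comodule algebra which is semisimple and finite over its center $Q$. We do not assume that $Q$ is a subcomodule. Let $e_i$ be the primitive idempotents of $Q$. Then $B_i=e_iB$ is a central simple algebra over the field $Q_i=e_iQ$; let $n_i$ be its dimension, and let $N$ be the least common multiple of the $n_i$.

Put $R=B[t]$, and extend the coaction to $R$ by $\rho(t)=t\otimes 1$. Call $f\in Q[t]$ {\it locally monic} if each component $e_if$ is monic in $Q_i[t]$. The degrees of the components may differ, and may be zero.

\begin{lemma}\label{gen}
If $f\in Q[t]$ is locally monic and $\rho(f)\in fR\otimes K$, then $f$ is invariant.
\end{lemma}

\begin{proof}
Write $\rho(f)=(f\otimes 1)u$ with $u\in R\otimes K=(B\otimes K)[t]$. Then
$$
\theta^{-1}(f\otimes 1)=(1\otimes S)(\rho(f))=(f\otimes 1)\cdot(1\otimes S)(u),
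$$
so by (\ref{theta}) we also have $f\otimes 1=\rho(f)v$ for some $v\in R\otimes K$.

The elements $\rho(e_i)(e_j\otimes 1)$ are idempotents of $B\otimes K$ with sum $1$, and they commute with $\rho(f)$ and $f\otimes 1$. Let $e$ be a nonzero one. Then $g=e\rho(f)$ and $h=e(f\otimes 1)$ are monic polynomials over the ring $e(B\otimes K)e$, and
$$
g=h\cdot eue,\qquad h=g\cdot eve.
$$
Over any ring, two monic polynomials which divide each other are equal, by comparison of degrees and leading coefficients. So $g=h$. Summing over $e$, we get $\rho(f)=f\otimes 1$.
\end{proof}

\subsection{Characteristic polynomials of balanced modules}

Let $M$ be an $R$-module which is finitely generated over $B$. Let $\chi_i\in Q_i[t]$ be the characteristic polynomial of $t$ on the $Q_i$-vector space $e_iM$, and define
$$
\chi_M=(\chi_i^{N/n_i})_i\in\bigoplus_i Q_i[t]=Q[t].
$$
If $B$ is simple, this is the usual characteristic polynomial of $t$ over $Q$.

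\begin{lemma}\label{rcf}
There are locally monic $f_1,\dots,f_s\in Q[t]$ such that $f_{j+1}$ divides $f_j$ for $j<s$, and
$$
M^N\cong\bigoplus_{j=1}^s R/f_jR,\qquad \chi_M=f_1\cdots f_s.
$$
\end{lemma}

\begin{proof}
Fix $i$, and let $W=(e_iM)^{N/n_i}$. The rational canonical form gives an isomorphism of $Q_i[t]$-modules $W\cong\bigoplus_j Q_i[t]/(f_{ij})$, where the $f_{ij}$ are monic, $f_{i,j+1}$ divides $f_{ij}$, and $\prod_j f_{ij}=\chi_i^{N/n_i}$.

Since $B_i\otimes_{Q_i}B_i^{\rm op}\cong{\rm End}_{Q_i}(B_i)$ is a matrix algebra, its modules are determined by their dimension. Hence $B_i^{n_i}\cong B_i\otimes_{Q_i}B_i$ as $B_i$-bimodules. Tensoring with $W$ over $B_i$, we obtain isomorphisms of $B_i[t]$-modules
$$
(e_iM)^N=W^{n_i}\cong B_i\otimes_{Q_i}W\cong\bigoplus_j B_i[t]/f_{ij}B_i[t],
$$
where $B_i$ acts on the first factor of $B_i\otimes_{Q_i}W$ and $t$ on the second. Append $1$'s to the lists $f_{i1},f_{i2},\dots$ to give them a common length $s$, and set $f_j=(f_{ij})_i$.
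\end{proof}

We will use the following consequence of the Krull--Schmidt theorem: if $X,Y,Y'$ are modules of finite length and $X\oplus Y\cong X\oplus Y'$, then $Y\cong Y'$.

\begin{proposition}\label{key}
If $M$ is balanced, then the coefficients of $\chi_M$ are invariant.
\end{proposition}

\begin{proof}
With the notation of Lemma \ref{rcf}, put $C_j=R/f_jR$ and $V_j=C_j\oplus\dots\oplus C_s$, with $V_{s+1}=0$. The module $V_1\cong M^N$ is balanced. So it suffices to show that if $V_j$ is balanced, then $f_j$ is invariant and $V_{j+1}$ is balanced.

The central element $f_j$ is divisible by $f_j,\dots,f_s$, so it kills $V_j$. Hence it kills $T(V_j)\cong V_j^d$, and in particular the vector $1\otimes 1$ of the summand $T(C_j)=(R/f_jR)\otimes K$. This means that $\rho(f_j)\in f_jR\otimes K$. By Lemma \ref{gen}, $f_j$ is invariant, and by Lemma \ref{bal}(i), $C_j$ is balanced. Therefore
$$
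C_j^d\oplus T(V_{j+1})\cong T(V_j)\cong V_j^d\cong C_j^d\oplus V_{j+1}^d.
$$
These modules have finite length, since $V_j$ is finitely generated over $B$. Cancelling $C_j^d$, we see that $V_{j+1}$ is balanced.
\end{proof}

\section{Integrality over central invariants}

\subsection{The main theorem}

Let $A$ be a right $K$-comodule algebra, $Z\subset A$ a central subalgebra (which need not be a subcomodule), and $Q$ the total quotient ring of $Z$. We number the hypotheses as in \cite{Et}:

(1) the $Z$-module $A$ is finitely generated;

(2) the algebra $B=Q\otimes_Z A$ is semisimple, and its center is $Q$;

(3) the $Z$-module $A$ is torsion-free, i.e., non-zero-divisors of $Z$ act injectively on it;

(4) every element of $Q$ integral over $Z$ lies in $Z$;

(5) the $Z$-module $A$ is projective.

When (1) and (2) hold, $Q_i$, $n_i$ and $N$ have the same meaning as in Section 2. If $Z$ is a domain, (2) says that $B$ is central simple over $Q$; this is the setting of \cite{Et}, Theorem 3.1. The general case is that of \cite{Et}, Theorem 5.1.

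\begin{theorem}\label{main}
Assume that either (1)--(4) or (1), (2), (5) hold.

(i) Every $a\in A$ is a root of a monic polynomial of degree $dN$ with coefficients in $Z\cap A^K$. Thus $Z$ and $A$ are integral over $Z\cap A^K$.

(ii) If the $k$-algebra $Z$ is finitely generated, then so is $Z\cap A^K$. In this case $Z$ and $A$ are finite modules over $Z\cap A^K$, and $A$ is finite as a left and as a right $A^K$-module.
\end{theorem}

In particular, the theorem covers Azumaya algebras over a domain, or over any $Z$ for which $Q$ is a finite direct sum of fields, since these satisfy (1), (2), (5).

\subsection{Proof of Theorem \ref{main}}

Since (5) implies (3), we have $A\subset B$ under either set of hypotheses.

\begin{lemma}\label{loc}
The coaction on $A$ extends to a comodule algebra structure on $B$.
\end{lemma}

\begin{proof}
Let $z$ be a non-zero-divisor of $Z$. By (3) and (\ref{theta}), left multiplication by $\rho(z)$ is injective on $A\otimes K$. Clearing denominators, we see that it is injective on $B\otimes K$. This algebra has finite length over its central subalgebra $Q\otimes 1$, so $\rho(z)$ is invertible in it. Hence $\rho$ extends to an algebra homomorphism $B\to B\otimes K$. The comodule axioms remain valid, because an algebra homomorphism out of $B$ is determined by its restriction to $A$.
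\end{proof}

Fix $a\in A$. Let $V$ be the $B[t]$-module $B$, on which $B$ acts by left multiplication and $t$ by right multiplication by $a$. Put $M=T(V)$. Thus $M=B\otimes K$, with
$$
b\cdot x=\rho(b)x,\qquad t\cdot x=x(a\otimes 1).
$$
After a choice of basis in $K$, the map $\theta_B$ is an isomorphism of $B$-modules $B^d\to M$. So $\dim_{Q_i}e_iM=dn_i$, and $\chi_M=\sum_l c_lt^l\in Q[t]$ is monic of degree $dN$. By Lemma \ref{bal}(ii) and Proposition \ref{key}, the $c_l$ are invariant. By the Cayley--Hamilton theorem, $\chi_M$ kills $M$. Applying it to $1\otimes 1\in M$, we get
$$
0=\sum_l\rho(c_l)(a^l\otimes 1)=\chi_M(a)\otimes 1.
$$

To prove (i), it remains to show that $c_l\in Z$. The map $\theta_B$ restricts to $\theta_A$, so it identifies $A^d$ with the subspace $A\otimes K\subset M$, which is preserved by $t$. Hence the operator $t$ on $M\cong Q\otimes_Z A^d$ comes from a $Z$-linear endomorphism $\tau$ of $A^d$.

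Suppose that (4) holds. By (1) and the Cayley--Hamilton theorem, $\tau$ satisfies a monic equation over $Z$. So the roots of each $\chi_i$ are integral over $Z$, and therefore so are the components $e_ic_l\in Q_i$ of $c_l$. Multiplying their equations, we find that $c_l$ is integral over $Z$. Hence $c_l\in Z$.

Suppose that (5) holds. The rank of a finitely generated projective module is locally constant, so $Z$ is a finite direct sum of nonzero algebras $Z_{(n)}$, where $A$ has constant rank $n$ over $Z_{(n)}$. The total quotient ring of $Z_{(n)}$ is the sum of the $Q_i$ with $n_i=n$; in particular, $n$ divides $N$. Over $Z_{(n)}$, the endomorphism $\tau$ has a characteristic polynomial $p_n\in Z_{(n)}[t]$, compatible with base change.\footnote{Add a projective complement, of rank $c$ say, to get a free module, extend the endomorphism by zero, and divide the characteristic polynomial of the resulting matrix by $t^c$.} Its image in $Q_i[t]$ is $\chi_i$ whenever $n_i=n$. Hence $\chi_M=(p_n^{N/n})_n\in Z[t]$. This proves (i).

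Now let $Z$ be finitely generated over $k$. Being integral over $Z\cap A^K$, it is a finite module over this algebra, and by (1) so is $A$. Since $Z\cap A^K$ is central in $A$, the same generators span $A$ over $A^K$ on either side. Finally, the Artin--Tate lemma states that if a finitely generated commutative $k$-algebra is a finite module over a subalgebra, then this subalgebra is finitely generated. Applying it to $Z\cap A^K\subset Z$ completes the proof of (ii). \qed

\begin{remark}
1. The polynomial $f_1$ of Lemma \ref{rcf} is, on each component, the minimal polynomial of $t$. It would not suffice for the proof, since the minimal polynomial of a matrix over a domain $Z$ need not lie in $Z[t]$ when (4) fails (see \cite{Et}, the end of Subsection 3.2). This is the reason for running through all the $f_j$.

2. The exponents $N/n_i$ cannot be omitted from the definition of $\chi_M$. For example, let $A=K=\mathbb C[S_3]$, $\rho=\Delta$, and $a=0$. Then $(\chi_i)_i=(t^6,t^6,t^{24})$, which is not invariant, as $A^K=\mathbb C$.
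\end{remark}

\end{document}
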